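# Statistical Curvature and the Stability of Collective Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heckman proposed that a collective of $K$ statistical agents on a grid, each with sample size $N$, is a non-linear sigma model, and that stable inference on a two-dimensional grid amounts to the Einstein equations for the Fisher metric. We prove a corrected form of this statement for every regular compact statistical model and every grid dimension $d\ge2$, with error bounds valid for arbitrarily large $K$. We first evaluate the pooled posterior. It contains a potential given by a statistical curvature which the Fisher metric does not determine, and this potential controls the inference once $K\gg N$. We then show that in $d=2$ a block of side $\ell$ has effective metric $G_{IJ}-R_{IJ}\log\ell/(2\pi N)+O(1/N)$. At order $1/N$, a stable two-dimensional collective therefore exists if and only if the Fisher metric is Ricci flat, and its prior must obey a second, explicit equation. Every closed Ricci-flat manifold is the Fisher geometry of a model for which the Jeffreys prior is unstable.

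## 1 Introduction

Observers who are required to agree with their neighbors can reach conclusions that none of them would reach alone. Whether this happens depends on the geometry of the statistical model which they share.

Balasubramanian [1] wrote the posterior probability of a model as a partition function, with the sample size $N$ as inverse temperature. Heckman [2] extended this to $K$ agents on a $d$-dimensional grid and obtained a sigma model whose target is the parameter manifold $Y$ with its Fisher metric $G$. He argued by dimensional analysis that perturbations of the model die out for $d>2$ and are marginal for $d=2$. For $d=2$ and the Jeffreys prior, he identified independence of $K$ with the vanishing of Friedan's beta function [3], and so with the Einstein equations.

That argument does not control the large-$K$ limit, and it replaces the Kullback–Leibler divergence by its quadratic approximation. Here we keep the full divergence and control the limit. The answer involves the scalar

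$$
\Theta(y)=\int d\mu\;\nabla_I\nabla_J\,p_y\;\nabla^I\nabla^J\log p_y , \tag{1.1}
$$

where $p_y$ is the model density and $\nabla$ is the Levi-Civita connection of $G$. For a prior $e^{-V/N}\sqrt{\det G}$, Theorem 1 gives the pooled posterior as

$$
Z=Z_0\,e^{o(K/N)}\int_Y d^My\,\sqrt{\det G}\;\exp\left[-\frac KN\left(V-\frac{\Theta}{8d}\right)\right]. \tag{1.2}
$$

Here $Z_0$ is a Gaussian determinant, and $K$ and $N$ tend to infinity at any relative rate. The integrand also describes the distribution of an agent's guess.

Next we pool the guesses in a block of side $\ell$, and read off an effective metric $G_\ell$ from the fluctuations of the pooled guess. For $d=2$, Theorem 2 gives

$$
G_\ell^{IJ}=G^{IJ}+\frac{\log\ell}{2\pi N}R^{IJ}+O(1/N) \tag{1.3}
$$

in probability, uniformly in $K$ and in $\ell$ up to a fixed small power of $N$. For $d\geq3$ there is no logarithm.

Theorem 3 combines these into the stability conditions for $d=2$:

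$$
R_{IJ}=0\qquad\text{and}\qquad V=\frac{\Theta}{16}+\text{const}. \tag{1.4}
$$

The first is the equation proposed in [2]. The second is absent there, and does not follow from the first. When it fails, a large collective collapses onto a proper subset of $Y$. The same collapse occurs for $d>2$, so small changes of the model do not in general die out in those dimensions either.

The coefficient in (1.3) is Friedan's. His calculation has been made rigorous within formal perturbation theory in [4, 5, 6]. The expectation that a general target requires a tuned volume element also goes back to [3]. For actual lattice measures, low-temperature expansions uniform in the volume were proved for sphere targets in [7, 8], using the infrared bound of [9]. Much more is now known for spheres in two dimensions, including exponential decay of correlations [10]. Results for homogeneous targets cannot reach a curved solution of $R_{IJ}=0$, since homogeneous Ricci-flat manifolds are flat. Selection among ground states by fluctuations is known as order by disorder [11, 12]. There it usually comes from the Gaussian determinant, which in our problem is the same at every point of $Y$.

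To our knowledge, (1.2), the volume-uniform form of (1.3) for a general target, and the resulting stability criterion are new. The proofs use no symmetry of the target and no reflection positivity.

Section 2 defines the collective and collects the local geometry. Section 3 compares it with a Gaussian field. We evaluate the pooled posterior in section 4, treat stability in section 5, and conclude in section 6.

## 2 Collectives and Statistical Curvature

### 2.1 The Lattice Collective

Let $Y$ be a closed connected $M$-manifold parametrizing positive probability densities $p_y$. Put

$$
\phi(y)=2\sqrt{p_y},\qquad J(y,y')=\tfrac12D_{KL}(p_y\|p_{y'})+\tfrac12D_{KL}(p_{y'}\|p_y).
$$

We call the model *regular* if $\phi$ is a smooth embedding into $L^2(\mu)$, $J$ is smooth, and derivatives of $J$ and $G$ may be taken under the integral sign. Every smooth embedding of $Y$ in an open probability simplex is an example. The metric induced by $\phi$ is $G$, and we write $dy$ for its volume element. The inequality $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$ and compactness give

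$$
J(y,y')\ge\tfrac12\|\phi(y)-\phi(y')\|^2\ge C^{-1}\operatorname{dist}(y,y')^2. \tag{2.1}
$$

The agents occupy the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$ and $K=L^d$. Agent $x$ makes a guess $y_x\in Y$. With $\sum_{xz}$ a sum over unoriented edges, the pooled posterior is

$$
Z=\int_{Y^\Lambda}\prod_x dy_x\;\exp\Big(-N\sum_{xz}J(y_x,y_z)-\frac1N\sum_xV(y_x)\Big). \tag{2.2}
$$

Since $J\simeq\frac12G_{IJ}\delta y^I\delta y^J$, this is the lattice sigma model of [2] with the divergence left unexpanded. We take it as the definition of the collective. The Jeffreys prior is $V=0$.

We write $\mathbb E$ for expectation in the normalized measure, and $\rho$ for the density of one guess, which is the same for all agents. Let $\mathcal E(u)=\sum_{xz}|u_x-u_z|^2$. If $A$ is the matrix of this form on scalar fields with $u_0=0$, set

$$
Z_0=\det(NA/2\pi)^{-M/2}.
$$

Throughout, constants depend only on the model, on $d$, and on a bound for $\|V\|_{C^1}$. We assume that $N$ and $L$ exceed such a constant, and we fix $a=1/(100d)$.

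### 2.2 Expansion in Normal Coordinates

Following the dual description of information geometry [13], consider $F=(p,\log p)$ with the indefinite pairing

$$
\langle(f,g),(f',g')\rangle=\tfrac12\int d\mu\,(fg'+f'g).
$$

Then $G_{IJ}=\langle\partial_IF,\partial_JF\rangle$ and $J=\frac12\langle F(y)-F(y'),F(y)-F(y')\rangle$. Along a geodesic, $\langle F',F'\rangle$ is constant. Hence $\langle F',F''\rangle=0$ and $\langle F',F'''\rangle=-\langle F'',F''\rangle$, which gives

$$
J(c,\exp_cs)=\tfrac12|s|^2+Q(s)+O(|s|^5),\qquad Q(s)=-\tfrac1{24}\langle\nabla^2_{ss}F,\nabla^2_{ss}F\rangle .
$$

The Gauss equation holds in any signature. Its trace says that the scalar curvature is $R=\langle\nabla^I\nabla_IF,\nabla^J\nabla_JF\rangle-\Theta$. The average of $Q$ over a standard Gaussian vector is therefore $-(R+3\Theta)/24$.

Write $y=\exp_c(u/\sqrt N)$ and $\mathcal S(u,u')=\mathrm{Rm}(u,u',u',u)$, with the sign for which $\mathcal S\ge0$ on a sphere. The usual expansions of distance and volume give

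$$
\begin{aligned}
NJ(y,y')&=\tfrac12|u-u'|^2+\tfrac1N\big[Q(u-u')-\tfrac16\mathcal S(u,u')\big]+O\big(N^{-3/2}(|u|+|u'|)^5\big),\\
dy&=N^{-M/2}\exp\big[-\tfrac1{6N}\mathrm{Ric}(u,u)+O(N^{-3/2}|u|^3)\big]\,du .
\end{aligned}\tag{2.3}
$$

All tensors are evaluated at $c$. Sharing each site term among its $2d$ edges, the interaction on an edge is $i/N$, where

$$
i(u,u')=Q(u-u')-\tfrac16\mathcal S(u,u')+\tfrac1{12d}\big[\mathrm{Ric}(u,u)+\mathrm{Ric}(u',u')\big].
$$

Suppose that the $M$ components of $(u,u')$ are independent copies of a centered Gaussian pair with variances $\gamma,\gamma'$, whose difference has variance $r$. Wick's rule shows that $\mathcal S$ has mean $R\,[\gamma\gamma'-\frac14(\gamma+\gamma'-r)^2]$. The mean of $i$ is then

$$
-\frac{r^2}{8}\,\Theta+\frac R{24}(\gamma-\gamma')^2+\frac R{12}(\gamma+\gamma')\Big(\frac1d-r\Big). \tag{2.4}
$$

The free field on $\mathbb Z^d$ has $r=1/d$ and $d$ edges per site. This is the origin of the term $-\Theta/8d$ in (1.2).

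## 3 Comparison with a Gaussian Collective

### 3.1 An Upper Bound

The *pivots* of a positive definite $n\times n$ matrix $T$ are

$$
\kappa_j=\min\{u^\top Tu:\ u_1=\dots=u_{j-1}=0,\ u_j=1\}.
$$

**Lemma 1.** *If all pivots are at least $1/2$, then for any $\psi_1,\dots,\psi_n\in L^2(\mu)$,*

$$
\int_{Y^n}\prod_j dy_j\,\exp\Big(-\frac N2\sum_{j,k}T_{jk}\big(\phi(y_j)-\psi_j,\ \phi(y_k)-\psi_k\big)_{L^2}\Big)\le e^{Cn/N}\det(NT/2\pi)^{-M/2}.
$$

*Proof.* We first show that, for $t\ge1$ and every $\psi$,

$$
\int_Y dy\;e^{-t\|\phi(y)-\psi\|^2/2}\le(2\pi/t)^{M/2}e^{C/t}. \tag{3.1}
$$

For $\psi=\phi(c)$ this is Laplace's method, since $\|\phi(\exp_cs)-\phi(c)\|^2=|s|^2+O(|s|^4)$.

In general, let $\phi(c)$ be a point of $\phi(Y)$ nearest to $\psi$, at distance $\delta$. Then $\psi-\phi(c)$ is normal to $\phi(Y)$. The normal part of $\phi(y)-\phi(c)$ is $O(\|\phi(y)-\phi(c)\|^2)$, so

$$
\|\phi(y)-\psi\|^2\ge\delta^2+(1-C_0\delta)\|\phi(y)-\phi(c)\|^2 .
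$$

If $C_0\delta\le1/2$, the first case applies with an extra factor $e^{MC_0\delta-t\delta^2/2}\le e^{C/t}$. Otherwise the integral is at most $\mathrm{Vol}(Y)e^{-t/(8C_0^2)}$. This proves (3.1).

Completing squares gives $u^\top Tu=\sum_j\kappa_j(u_j-\sum_{k<j}m_{jk}u_k)^2$ for some coefficients $m_{jk}$, with $\prod_j\kappa_j=\det T$. Now apply (3.1) to $y_n,y_{n-1},\dots,y_1$ in turn. ∎

For a graph Laplacian with some sites held fixed, order the other sites so that each neighbors a fixed or an earlier site. All pivots are then at least $1$.

### 3.2 A Lower Bound

From now on put

$$
U=V-\frac{\Theta}{8d}.
$$

Let $Z(c)$ be the integral (2.2) with $y_0=c$ held fixed, so that $Z=\int dc\,Z(c)$.

**Lemma 2.** *With $n=\min(L,N)$,*

$$
\log\frac{Z(c)}{Z_0}\ge-\frac KN\big(U(c)+Cn^{-1/3}\big).
$$

*Proof.* Choose a radial diffeomorphism $\chi$ from $T_cY$ onto a small ball. We take it to be the identity near $0$, with a Jacobian that decays like a power at infinity. Restrict the integral to $y_x=\exp_c\chi(u_x/\sqrt N)$. In these variables the remainder bounds in (2.3) hold for all $u$.

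Let $\lambda_k$ be the eigenvalues of the torus Laplacian $-\Delta$. Let $w$ have $M$ independent Gaussian components, with no zero mode and with variance $(\lambda_k+N^{-2})^{-1}$ in each mode $k\neq0$. Let $\nu$ be the law of $u_x=w_x-w_0$. The same construction without the mass $N^{-2}$ gives the law $\nu_0\propto e^{-\mathcal E(u)/2}du$.

Since $\log(1+t)\le Ct^{3/4}$ and $d\ge2$,

$$
D_{KL}(\nu\|\nu_0)\le\frac M2\sum_{k\ne0}\log\Big(1+\frac1{N^2\lambda_k}\Big)\le CKN^{-3/2}.
$$

Put $g=K^{-1}\sum_{k\ne0}(\lambda_k+N^{-2})^{-1}\le C\log n$. By Fourier transformation, the site variances $\gamma_x$ and the edge variance $r$ under $\nu$ satisfy

$$
\gamma_x\le4g,\qquad\sum_{xz}(\gamma_x-\gamma_z)^2\le4g,\qquad r=\frac1d\Big(1-\frac1K-\frac g{N^2}\Big).
$$

By (2.4), the $\nu$-mean of $\sum_{xz}i(u_x,u_z)$ is $K\,[-\Theta(c)/8d+O(n^{-1/3})]$. The remainders in (2.3), and the error from replacing $V(y_x)$ by $V(c)$, have total mean $O(KN^{-3/2}\log^{5/2}n)$. The lemma follows from the Gibbs inequality $\log\int e^{-f}d\nu_0\ge-\int f\,d\nu-D_{KL}(\nu\|\nu_0)$. ∎

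### 3.3 An Infrared Bound

For an integer $2\le\ell\le\min(N^a,L/2)$, define a block and its boundary by

$$
B=\{1,\dots,\ell-1\}^d,\qquad\bar B=\{0,\dots,\ell\}^d,\qquad\partial B=\bar B\setminus B .
$$

Call a linear functional $f$ on $\mathbb R^{\bar B}$ *admissible* if $f(u)^2\le\mathcal E_{\bar B}(u)$, where $\mathcal E_{\bar B}$ is the energy of the edges in $\bar B$. We also apply $f$ to the $L^2$-valued field $\phi_x=\phi(y_x)$.

**Lemma 3.** *For any finite set $\mathcal F$ of admissible functionals,*

$$
N\,\mathbb E\max_{f\in\mathcal F}\|f(\phi)\|^2\le C(1+\log|\mathcal F|).
$$

*Proof.* Take $n\ge K/(C\ell^d)$ disjoint translates of $\bar B$, and choose a translated functional $f_j$ in each. The form $\mathcal E-\frac12\sum_jf_j^2$ lies between $\frac12\mathcal E$ and $\mathcal E$, and differs from $\mathcal E$ by a form of rank at most $n$. With site $0$ fixed, its pivots are thus at least $1/2$, and its determinant is at least $2^{-n}\det A$.

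Bounding the numerator by (2.1) and Lemma 1, and the denominator by Lemma 2, gives

$$
\mathbb E\exp\Big(\frac N4\sum_j\|f_j(\phi)\|^2\Big)\le2^{Mn/2}e^{CK/N}.
$$

Sum over the $|\mathcal F|^n$ choices. By Jensen's inequality and translation invariance, the quantity in the lemma is at most $4\log|\mathcal F|+2M\log2+C\ell^d/N$. ∎

The effective resistance between two sites of $\bar B$ is at most $C\log\ell$. That is, $(u_x-u_z)/\sqrt{C\log\ell}$ is admissible. Hence

$$
N\,\mathbb E\max_{x,z\in\bar B}\operatorname{dist}(y_x,y_z)^2\le C\log^2\ell. \tag{3.2}
$$

### 3.4 A Single Block

Fix the guesses outside $B$, and a point $c$ determined by them. Write $y_x=\exp_c(u_x/\sqrt N)$. In block calculations, edge sums run over the edges meeting $B$.

Let $Z_B$ be the integral over the guesses in $B$ of the factors in (2.2) which involve them. Let $A_B$ be the Dirichlet Laplacian on $B$, and set $Z_B^0=\det(NA_B/2\pi)^{-M/2}$. Let $\Gamma=A_B^{-1}$, extended by zero.

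We write $h$ for the harmonic extension of $u|_{\partial B}$, and $\mathcal H(u)$ for its energy. Let $\mathsf P$, with expectation $\mathsf E$, be the law of $h+\zeta$, where the components of $\zeta$ are independent centered Gaussian fields with covariance $\Gamma$. Finally, put

$$
I(u)=\sum_{xz}\big[Q(u_x-u_z)-\tfrac16\mathcal S(u_x,u_z)\big]+\tfrac16\sum_{x\in B}\mathrm{Ric}(u_x,u_x).
$$

**Lemma 4.** *Suppose $|u_z|\le N^{0.005}$ on $\partial B$. The event $\Omega=\{\max_B|u_x|\le N^{0.02}\}$ fails with probability $O(e^{-N^{0.01}})$, both under $\mathsf P$ and under the conditional law of the block. On $\Omega$, the conditional law has density*

$$
1-\frac{I-\mathsf EI}N+O(N^{-1.39})
$$

*with respect to $\mathsf P$. Moreover,*

$$
\log\frac{Z_B}{Z_B^0}=-\frac12\mathcal H(u)-\frac{\mathsf EI+|B|V(c)}N+O(N^{-1.39}).
$$

*Proof.* We have $\ell^d\le N^{0.01}$ and $\ell\le N^{0.005}$. On $\Omega$, the remainders in (2.3) and in $V$ sum to $O(\ell^dN^{0.1-1.5})=O(N^{-1.39})$. Also $I/N=O(N^{-0.91})$, so its square is negligible.

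Outside $\Omega$, join an offending site to $\partial B$ by at most $\ell$ edges. By (2.1) and Cauchy–Schwarz, the action on this path is at least $N^{0.04}/(C\ell)\ge N^{0.035}/C$. This region contributes at most $C^{|B|}e^{-N^{0.035}/C}$ to $Z_B$, whereas $Z_B^0e^{-\mathcal H/2}\ge e^{-CN^{0.02}}$.

Under $\mathsf P$, the means are at most $N^{0.005}$ and the variances at most $\ell$, which gives the Gaussian tail bound. Expanding $e^{-I/N}$ on $\Omega$ and normalizing proves the remaining claims. ∎

We also need some estimates on $\Gamma$. Put $\gamma_x=\Gamma_{xx}$, $r_{xz}=\gamma_x+\gamma_z-2\Gamma_{xz}$ and $\delta_x=1+\operatorname{dist}(x,\partial B)$. Set

$$
\tau_\ell=\frac{\log\ell}{2\pi}\quad(d=2),\qquad\tau_\ell=0\quad(d\ge3).
$$

Then for neighboring sites $x,z$,

$$
|\gamma_x-\tau_\ell|\le C\log\frac{2\ell}{\delta_x},\qquad|\gamma_x-\gamma_z|+\Big|r_{xz}-\frac1d\Big|\le\frac{C\log\ell}{\delta_x}. \tag{3.3}
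$$

To see this, let $\mathsf g$ be the fundamental solution of $-\Delta$ on $\mathbb Z^d$. It is bounded for $d\ge3$, equals $-\frac1{2\pi}\log(1+|x|)+O(1)$ for $d=2$, and drops by $1/(2d)$ from the origin to a neighbor [14]. We have $\Gamma_{xz}=\mathsf g(x-z)-k(x,z)$, where $k(\cdot,z)$ is the harmonic extension of $\mathsf g(\cdot-z)$ from $\partial B$.

The maximum principle gives the first bound in (3.3), and also $k=O(\log\ell)$. The second follows from the symmetry of $k$ and the gradient estimate $|f_x-f_z|\le C\max|f|/\delta_x$ for harmonic $f$ [14].

## 4 The Pooled Posterior

**Theorem 1.** *Let $\varepsilon=\min(N^a,\sqrt L)^{-1/5}$, and let $\rho_*$ be the probability density proportional to $e^{-KU/N}$. For every regular model and every $d\ge2$,*

$$
\left|\log\frac Z{Z_0}-\log\int_Ydy\,e^{-KU/N}\right|+D_{KL}(\rho\|\rho_*)\le C\varepsilon\,\frac KN .
$$

Lemma 2 supplies the lower bound on $Z$. For the upper bound we cut the grid into blocks. A crude estimate on the walls between blocks would cost $O(\log N)$ per wall site, which would swamp the effect we want. Lemma 1 reduces this cost to $O(1/N)$.

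### 4.1 The Blocks

Take $\ell=\lfloor\min(N^a,\sqrt L)\rfloor$, and define

$$
\mathcal D_B=\log\frac{Z_B}{Z_B^0}+\frac N2\mathcal H(\phi).
$$

Here $\mathcal H(\phi)$ is the energy of the $L^2$-valued harmonic extension of $\phi|_{\partial B}$. By (2.1) and Lemma 1, for all boundary guesses,

$$
\mathcal D_B\le C|B|/N. \tag{4.1}
$$

Let $c$ be the guess at a corner of $\bar B$, and put $\sigma=\ell^{1/8}$. By (3.2), the event that $|u_z|\le\sigma$ on $\partial B$ fails with probability $O(\ell^{-1/4}\log^2\ell)$. We evaluate $\mathcal D_B$ on this event.

Eliminating the interior sites expresses $\mathcal H(u)$ as $\sum_{z,z'\in\partial B}w_{zz'}|u_z-u_{z'}|^2$, with $w_{zz'}\ge0$ and $\sum_{z'}w_{zz'}\le2d$. Since $N\|\phi_z-\phi_{z'}\|^2=|u_z-u_{z'}|^2+O(\sigma^4/N)$,

$$
N\mathcal H(\phi)=\mathcal H(u)+O(\ell^{d-1}\sigma^4/N).
$$

Next, $|h_x|\le\sigma$ and $|h_x-h_z|\le C\sigma/\delta_x$. The part of $\mathsf E\,\mathcal S(u_x,u_z)$ which depends on $h$ is

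$$
\mathcal S(h_x,h_z)+\gamma_z\mathrm{Ric}(h_x,h_x)+\gamma_x\mathrm{Ric}(h_z,h_z)-2\Gamma_{xz}\mathrm{Ric}(h_x,h_z).
$$

By (3.3) this equals $d^{-1}\mathrm{Ric}(h_x,h_x)+O(\sigma^4\log\ell/\delta_x)$. Its leading term cancels against the Ricci terms in $i$. The $h$-dependent part of $\mathsf EQ$ is $O(\sigma^4/\delta_x^2)$. Applying (2.4) and (3.3) to the rest gives

$$
\mathsf E\,i(u_x,u_z)=-\frac{\Theta(c)}{8d^2}+O\Big(\frac{\sigma^4\log^2\ell}{\delta_x}\Big).
$$

There are $d|B|+O(\ell^{d-1})$ edges, and $\sum_x\delta_x^{-1}=O(\ell^{d-1}\log\ell)$. Also $I-\sum_{xz}i=O(\ell^{d-1}\sigma^2)$. Lemma 4 therefore yields

$$
\mathcal D_B=-\frac{|B|}N\big(U(c)+O(\ell^{-1/5})\big).
$$

The corner guess $c$ has density $\rho$. Using (4.1) on the exceptional event, we obtain

$$
\mathbb E\,\mathcal D_B\le-\frac{|B|}N\Big(\int dy\,\rho\,U-C\varepsilon\Big). \tag{4.2}
$$

### 4.2 The Walls

Place the blocks $B+\ell j$, for $j\in\{0,\dots,\lfloor L/\ell\rfloor-1\}^d$, in $\Lambda$. No edge joins two of them. Their complement $W$ contains the site $0$ and has $O(K/\ell)$ sites. It is a union of coordinate hyperplanes in all $d$ directions, so it is connected because $d\geq2$.

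Let $f$ be the joint density of the guesses on $W$. Applying (2.1) to the edges inside $W$ gives

$$
Z\,f\,e^{-\sum_B\mathcal D_B}\le e^{C|W|/N}\,e^{-N\mathcal E_W(\phi)/2}\prod_BZ_B^0 .
$$

Here $\mathcal E_W$ is the energy of the edges in $W$ plus the harmonic energies of all blocks. It is the Schur complement of $\mathcal E$ on $W$. With site $0$ fixed, its determinant is $\det A/\prod_B\det A_B$. Since $W$ is connected, it can be ordered so that all pivots are at least $1$.

Integrating over $W\setminus\{0\}$ with Lemma 1, we find

$$
Z\,\rho(y_0)\;\mathbb E\big[e^{-\sum_B\mathcal D_B}\,\big|\,y_0\big]\le Z_0\,e^{C|W|/N}.
$$

Take logarithms, apply Jensen's inequality, and average over $y_0$. By (4.2),

$$
\begin{aligned}
\log\frac Z{Z_0}&\le-\int dy\,\rho\log\rho-\frac KN\int dy\,\rho\,U+C\varepsilon\frac KN\\
&=\log\int dy\,e^{-KU/N}-D_{KL}(\rho\|\rho_*)+C\varepsilon\frac KN .
\end{aligned}\tag{4.3}
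$$

Together with Lemma 2, this proves Theorem 1. ∎

### 4.3 The Critical Number of Agents

Let $N,L\to\infty$. If $K/N\to\kappa<\infty$ with $V$ fixed, Pinsker's inequality shows that $\rho$ converges in total variation to the density proportional to $e^{-\kappa U}$. In particular, for $K\ll N$ each guess follows the Jeffreys distribution.

If instead $K/N\to\infty$, combine Lemma 2 with the first line of (4.3). The entropy term is at most $\log\mathrm{Vol}(Y)$, so

$$
\int dy\,\rho\,(U-\min U)\longrightarrow0, \tag{4.4}
$$

uniformly for $V$ bounded in $C^1$. The guesses thus concentrate on the minima of $U$, and the crossover occurs when $K$ is of order $N$. Under the Jeffreys prior, the collective selects the points where $\Theta$ is largest.

## 5 Stability and the Einstein Equations

### 5.1 The Effective Information Metric

We pool guesses by taking a Fréchet mean, that is, a minimizer of the weighted sum of squared Fisher distances. Where there are several we make a measurable choice. Define

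$$
b_x=\frac1{|B|}\sum_{z\in B}\Gamma_{xz},\qquad v_\ell=\frac1{|B|}\sum_{x\in B}b_x=\sum_{xz}(b_x-b_z)^2,\qquad\omega_z=\sum_{x\sim z}b_x\quad(z\in\partial B).
$$

The weights $\omega$ are the exit distribution of a random walk started uniformly in $B$. Let $c$ be the $\omega$-weighted mean of the guesses on $\partial B$. Let $\exp_c(\xi/\sqrt N)$ be the equally weighted mean of the guesses in $B$, with $\xi$ of minimal length.

For a free field, $\xi$ would have covariance exactly $v_\ell G^{IJ}$. We therefore define the effective inverse metric at $c$ by

$$
G_\ell^{IJ}=\frac1{v_\ell}\,\mathbb E\big[\xi^I\xi^J\,\big|\,y_x,\ x\notin B\big].
$$

Let $\mathcal G$ be the event that the guesses on $\partial B$ have diameter at most $\frac12N^{-0.495}$. By (3.2), it fails with probability $O(N^{-0.01}\log^2N)$.

**Theorem 2.** *For every regular model, every $d\ge2$ and $2\le\ell\le\min(N^a,L/2)$, we have $v_\ell\asymp\ell^{2-d}$ and*

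$$
\mathbb E\left[\mathbf 1_{\mathcal G}\,\Big|G_\ell^{IJ}-G^{IJ}(c)-\frac{\tau_\ell}NR^{IJ}(c)\Big|\right]\le\frac CN ,
$$

*where $|\cdot|$ is the tensor norm and $C$ is independent of $\ell$, $K$ and $N$.*

*Proof.* Write $v=v_\ell$ and $\tau=\tau_\ell$.

*Step 1: the weights.* The maximum principle gives $0\le b_x\le x_j(\ell-x_j)/(2|B|)$ for each coordinate $j$. For a unit lattice vector $e$, the difference $b_{x+e}-b_x$ is harmonic wherever both sites lie in $B$. Hence

$$
b_x\le C\ell^{1-d}\delta_x,\qquad|b_x-b_z|\le C\ell^{1-d},\qquad|\Delta(b^2)|\le C\ell^{2-2d}. \tag{5.1}
$$

This gives $v\le C\ell^{2-d}$. Cauchy–Schwarz gives $v\ge(|B|^{-1}\sum_Bf)^2/\mathcal E_{\bar B}(f)$ for $f$ vanishing on $\partial B$. Taking $f=\operatorname{dist}(\cdot,\partial B)$ gives the matching lower bound.

*Step 2: the boundary data.* On $\mathcal G$, Lemma 4 applies. The definition of $c$ gives $\sum_z\omega_zu_z=0$, so the average $\bar h$ of $h$ over $B$ vanishes. Put

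$$
X=\ell^{-d}\sum_{x\in\bar B}|h_x|^2+\ell^{-d}\sum_{xz}\delta_x^2|h_x-h_z|^2 .
$$

We claim that

$$
\mathbb E[\mathbf 1_{\mathcal G}X]\le C. \tag{5.2}
$$

Consider a scalar field $f$ on $\bar B$, and the harmonic extension $\tilde f$ of its boundary values. The mean value inequality for the harmonic function $\tilde f_{x+e}-\tilde f_x$ gives

$$
|\tilde f_x-\tilde f_z|^2\le C\delta_x^{-d}\mathcal E_{\bar B}(\tilde f)\le C\delta_x^{-2}\mathcal E_{\bar B}(f).
$$

Sum this gradient bound along a path from $x$ to the center of the block. Since the average of $\log(2\ell/\delta_x)$ over $B$ is bounded, $\tilde f_x$ differs from its average by at most $C\log(2\ell/\delta_x)\,\mathcal E_{\bar B}(f)^{1/2}$.

After normalization, both kinds of difference are admissible, and we apply Lemma 3 to each one separately. On $\mathcal G$,

$$
\sqrt N\,\big(\phi_z-\phi(c)\big)=d\phi_c(u_z)+O(N^{-0.49})\qquad(z\in\partial B),
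$$

and $d\phi_c$ is an isometry. By the maximum principle the error is no larger inside $B$. Thus

$$
\mathbb E\big[\mathbf 1_{\mathcal G}|h_x|^2\big]\le C\log^2\frac{2\ell}{\delta_x},\qquad\mathbb E\big[\mathbf 1_{\mathcal G}\,\delta_x^2|h_x-h_z|^2\big]\le C.
$$

Summing proves (5.2).

*Step 3: the pooled guess.* Let $\bar u=|B|^{-1}\sum_Bu_x$, and fix a unit vector $s\in T_cY$. Half the squared distance has the expansion (2.3) with $Q=0$. On $\Omega$, the stationarity condition for the Fréchet mean therefore gives

$$
s\cdot\xi=s\cdot\bar u+\frac1{3N|B|}\sum_{x\in B}\mathrm{Rm}(s,u_x,u_x,\bar u)+O(N^{-1.42}).
$$

Under $\mathsf P$, each component of $\bar u$ is centered, has variance $v$, and has covariance $b_x$ with the same component of $u_x$. By Lemma 4,

$$
\mathbb E\big[(s\cdot\xi)^2\,\big|\,y_x,\ x\notin B\big]=v+\frac{T_1+T_2}N+O(N^{-1.35}), \tag{5.3}
$$

where

$$
T_1=\frac2{3|B|}\sum_{x\in B}\mathsf E\big[(s\cdot\bar u)\,\mathrm{Rm}(s,u_x,u_x,\bar u)\big],\qquad T_2=-\mathsf E\big[((s\cdot\bar u)^2-v)\,I\big].
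$$

The error in (5.3) is $O(v/N)$, since $v\ge N^{-0.01}/C$.

By Wick's rule, each expectation in $T_1$ equals $v\gamma_x\mathrm{Ric}(s,s)+O(v|h_x|^2+b_x^2)$. With (3.3) and (5.1),

$$
T_1=\tfrac23\,v\tau\,\mathrm{Ric}(s,s)+O\big(v(1+X)\big). \tag{5.4}
$$

*Step 4: the interaction.* The Gaussian shift formula reads

$$
\mathsf E\,I(u+tbs)=\mathsf E\big[I(u)\,e^{t\,s\cdot\bar u-t^2v/2}\big].
$$

So $T_2$ is $-2$ times the coefficient of $t^2$ on the left. Now $\mathcal S$ is a quadratic form in $u_x\wedge u_z$, and the shift adds $t\,s\wedge(b_xu_z-b_zu_x)$ to this bivector.

By (5.1) and $r_{xz}\le1$, the $Q$ terms contribute $O(v(1+X))$. So do the terms in $\mathcal S$ which involve $h$, because

$$
|b_xh_z-b_zh_x|\le C\ell^{1-d}\big(|h_x|+\delta_x|h_x-h_z|\big).
$$

What remains is

$$
T_2=\tfrac13\mathrm{Ric}(s,s)\Big[\sum_{xz}\big(b_x^2\gamma_z+b_z^2\gamma_x-2b_xb_z\Gamma_{xz}\big)-\sum_xb_x^2\Big]+O\big(v(1+X)\big).
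$$

For $x\in B$, the numbers $\gamma_x-\Gamma_{xz}$ with $z\sim x$ are nonnegative and sum to $1$. Substituting $2b_xb_z=b_x^2+b_z^2-(b_x-b_z)^2$ and summing by parts turns the bracket into

$$
\sum_{xz}(b_x-b_z)^2\,\Gamma_{xz}+\sum_{x\in\bar B}\gamma_x\,\Delta(b^2)_x .
$$

By (3.3) and (5.1), replacing $\Gamma_{xz}$ and $\gamma_x$ by $\tau$ costs $O(v)$. The first sum then equals $v\tau$, and the second vanishes. Hence

$$
T_2=\tfrac13\,v\tau\,\mathrm{Ric}(s,s)+O\big(v(1+X)\big). \tag{5.5}
$$

All errors are uniform in $s$. Equations (5.2)–(5.5) prove the theorem. ∎

The factor $v_\ell$ measures how freely a block can depart from the opinion of its surroundings. Among $d\ge2$, it stays of order one only for $d=2$. This is a precise version of the observation in [2] that a two-dimensional collective can still change its mind.

### 5.2 The Stability Conditions

Fix any sequence of grids with $N\to\infty$ and $K/N\to\infty$, however fast. Let $\ell=\lfloor N^a\rfloor$, and consider priors with $V_N\to V$ in $C^1$. We call the collective *stable* if both of the following hold.

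- **(S1)** No region of parameter space is abandoned: $\liminf_N\int_Ody\,\rho>0$ for every nonempty open $O\subset Y$.
- **(S2)** The metric does not run at order $1/N$: $(N/\log\ell)\,|G_\ell^{IJ}-G^{IJ}|\to0$ in probability.

Condition (S1) is a weak form of independence of $K$, since a collective with $K\ll N$ spreads its guesses over all of $Y$. Condition (S2) is the vanishing of the leading beta function.

**Theorem 3.** *For every regular model and every $d\geq2$:*

1. *Condition (S1) forces $V=\Theta/8d+\mathrm{const}$.*
2. *There are priors $V_N\to\Theta/8d$ for which $\rho$ converges weakly to the Jeffreys distribution, so that (S1) holds.*
3. *Given (S1), condition (S2) holds automatically for $d\ge3$. For $d=2$ it holds if and only if $R_{IJ}=0$ everywhere on $Y$.*

*In particular, a model admits a stable two-dimensional collective if and only if its Fisher metric solves the vacuum Einstein equations.*

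*Proof.* Part 1 follows from (4.4). For part 3, note that on $\mathcal G$ the point $c$ is within $o(1)$ of a corner guess, which has density $\rho$. By (S1), $|\mathrm{Ric}(c)|$ tends to zero in probability exactly when the Ricci tensor vanishes identically. Now apply Theorem 2.

For part 2, fix a Sobolev space $H^k(Y)$ with $k>M/2+1$. For $\eta$ in its closed unit ball, let $\Psi(\eta)=(N/K)\log(Z/Z_0)$, computed with $V=\Theta/8d+\eta$. Write $\bar\eta$ for the Jeffreys average of $\eta$. By weak compactness, the functional

$$
\Psi(\eta)+\bar\eta+\|\eta\|_{H^k}^2
$$

has a minimizer $\eta_N$ on this ball.

Theorem 1 and Jensen's inequality give $\Psi(\eta)+\bar\eta\ge\Psi(0)-C\varepsilon$. Comparing with $\eta=0$ yields $\|\eta_N\|_{H^k}^2\le C\varepsilon\to0$. The minimizer is therefore interior for large $N$. Stationarity in a direction $f\in H^k$ gives

$$
\int dy\,\rho f-\bar f=2(\eta_N,f)_{H^k}\longrightarrow0 .
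$$

So $V_N=\Theta/8d+\eta_N$ has the required properties. ∎

### 5.3 Ricci-Flat Models with Unstable Collectives

Let $(Y,G)$ be any closed connected Riemannian manifold. By Nash's theorem [15], it has a smooth isometric embedding $\iota:Y\to\mathbb R^n$. The normal distributions with mean $\iota(y)$ and unit covariance form a regular model with Fisher metric $G$. For this model,

$$
J(y,y')=\tfrac12|\iota(y)-\iota(y')|^2,\qquad\Theta=|\nabla^2\iota|^2 .
$$

Thus $\Theta$ is the squared norm of the second fundamental form. For $M=1$ it is the square of Efron's statistical curvature [16].

Choose a nonconstant coordinate $\iota^1$, and roll it onto a circle of large radius $1/\kappa$:

$$
\iota_\kappa=\Big(\frac{\sin\kappa\iota^1}\kappa,\ \frac{1-\cos\kappa\iota^1}\kappa,\ \iota^2,\dots,\iota^n\Big).
$$

For small $\kappa\ge0$ these are regular models, depending smoothly on $\kappa$. They all have exactly the same Fisher metric, while

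$$
\Theta_\kappa=\Theta_0+\kappa^2|\nabla\iota^1|^4 .
$$

The function $|\nabla\iota^1|^4$ is not constant, since it vanishes at a maximum of $\iota^1$. A given $V$ can therefore satisfy part 1 of Theorem 3 for at most one $\kappa$.

**Corollary.** *Fix a closed connected Riemannian manifold, a prior $V$ and a dimension $d\ge2$. There is a smooth one-parameter family of regular models, all with this Fisher metric, of which at most one satisfies (S1). This applies in particular to the Jeffreys prior on any closed Ricci-flat manifold.*

The simplest illustration is a planar Gaussian whose mean lies on an ellipse. The Fisher metric is flat. For a circle, the guesses under the Jeffreys prior are uniform by symmetry. For any nonzero eccentricity, a collective with $K\gg N$ concentrates at the ends of the major axis, in every dimension $d\ge2$.

## 6 Conclusions

We have evaluated the pooled posterior of a lattice collective and the leading renormalization of its information metric, for every regular compact model and uniformly in the number of agents. In two dimensions, the Einstein equations are necessary and sufficient for a stable collective to exist. The prior of that collective is also fixed to first order:

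$$
w(y)\propto\sqrt{\det G}\;\exp\Big(\frac{\Theta(y)+o(1)}{16N}\Big).
$$

It depends on the statistical model through more than the Fisher metric.

Our notion of stability concerns order $1/N$ and blocks of side at most $N^a$. We have not followed the metric to scales exponentially large in $N$, and at the next order one expects the curvature-squared term of [3] to enter. Noncompact parameter spaces and the antisymmetric coupling considered in [2] also lie outside our hypotheses. It would be interesting to know whether the higher corrections to the stable prior have expressions as simple as (1.1).
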